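\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\mach}{\mathsf{mach}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth and Identities]{Growth and Identities of Finitely Presented and Plactic-like Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated, recursively presented monoid embeds in a finitely presented semigroup whose growth function is larger only by a factor $O(n^6)$, and which satisfies a non-trivial identity whenever the original monoid does. Hence a finitely generated semigroup embeds in a finitely presented semigroup of polynomial growth if and only if it is recursively presented and has polynomial growth, and there is a finitely presented semigroup of polynomial growth containing every finite semigroup. Refining the construction, we obtain a finitely presented multihomogeneous monoid on two generators, and a family of plactic-like monoids, which have polynomial growth but satisfy no non-trivial identity and so have no faithful tropical representation.
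\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group of polynomial growth is virtually nilpotent \cite{Gromov}, and therefore satisfies a non-trivial semigroup identity \cite{Malcev}. How much of this survives for semigroups is a recurring question. Polynomial growth still forces an identity in cancellative semigroups \cite{Grigorchuk} and in finitely presented Rees quotients of free inverse semigroups \cite{SE}, but Shneerson \cite{Shneerson} constructed finitely generated semigroups in which it does not. We know of no finitely presented example in the literature. The finite-rank plactic monoids and their relatives are natural test cases, and this is part of the motivation for studying their identities \cite{CM}.

These tests have all come out the same way. Faithful representations by tropical matrices were found for the plactic monoids by Johnson and Kambites \cite{JK}, for the Chinese monoids by Izhakian and Merlet \cite{IMchinese}, and for the hypoplactic, stalactic, taiga, sylvester, Baxter and right patience sorting monoids by Cain, Johnson, Kambites and Malheiro \cite{CJKM}. A finitely generated semigroup of tropical matrices has polynomial growth \cite{dAP} and satisfies a non-trivial identity \cite{IM}. The left patience sorting monoids of rank at least $2$ contain free submonoids of rank $2$ \cite{CMS}, and so have none of these properties. Thus, for all of these monoids, polynomial growth, the existence of an identity and the existence of a faithful tropical representation go together.

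One would like to know whether a general theorem lies behind these results. Does polynomial growth force an identity in a monoid which is finitely presented, or defined by finitely many content-preserving relations, or which satisfies the usual axioms for plactic-like monoids? We show that all three answers are negative.

The first answer comes from our main result, a form of Higman's embedding theorem which controls both growth and identities (Theorem~\ref{thm:main}). Every finitely generated, recursively presented monoid $M$ embeds in a finitely presented semigroup $T$ whose growth function satisfies
\[
 \gamma_M(n)\leq \gamma_T(n)=O\bigl(n^6\gamma_M(n)\bigr),
\]
and $T$ satisfies a non-trivial identity if $M$ does. This characterizes the finitely generated subsemigroups of finitely presented semigroups of polynomial growth, and of finitely presented semigroups satisfying an identity. It yields a finitely presented semigroup of polynomial growth containing all finite semigroups, and finitely presented semigroups whose growth is only just superpolynomial. As a by-product it gives a finitely presented algebra whose Jacobson radical is not nil. The other two answers are Theorems~\ref{thm:H} and~\ref{thm:mach}.

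Murskii \cite{Murskii} proved the semigroup version of Higman's theorem \cite{Higman}, and Birget \cite{Birget} gave a version controlling the complexity of the word problem. These constructions simulate Turing machines and do not control growth. Belov and Ivanov \cite{BI} used machine computations to construct particular finitely presented semigroups of non-integral Gelfand--Kirillov dimension. We encode counter machines by commuting letters with end markers, following Gurevich and Sapir (see \cite{Sapir}), and, as in \cite{KMS}, we use machines which halt from every configuration. In those encodings one can declare a word containing two machine states to be zero. Here any number of computations must coexist in one word. We arrange that each of them, even if it begins in a meaningless configuration, evaluates to zero or to a short element of $M$. Only the two ends of a word then contribute extra growth.

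Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:machine} studies the semigroup associated to a machine. Section~\ref{sec:embed} contains the embedding theorem and its consequences. Section~\ref{sec:multi} constructs the multihomogeneous monoid. Section~\ref{sec:plactic} constructs the plactic-like monoids, and ends by answering a question from \cite{CJKM} about representations over other semirings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, presentations and growth}

Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[k]=\{1,\dots,k\}$. The length of a word $w$ is $|w|$, and the number of occurrences of a letter $a$ is $|w|_a$; these numbers form the \emph{content} of $w$. For $\bn\in\N_0^k$, the sum of the entries is $|\bn|$. A presentation is \emph{homogeneous} if its relations preserve length, and \emph{multihomogeneous} if they preserve content.

Let $S$ be a semigroup with a finite generating set. Its \emph{growth function} $\gamma_S(n)$ counts the elements represented by words of length at most $n$. We call $S$ \emph{recursively presented} if the set of pairs of words which are equal in $S$ is recursively enumerable. This property, polynomial growth and subexponential growth do not depend on the generating set, and they pass to finitely generated subsemigroups. We write $S^1$ and $S^0$ for $S$ with a new identity or a new zero adjoined.

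A presentation of a semigroup with zero has \emph{proper relations} $u=v$ and \emph{zero relations} $u=0$, where $u$ and $v$ are non-empty words. A word represents $0$ exactly when proper relations transform it into a word containing the left side of a zero relation. Two words not representing $0$ are equal exactly when proper relations transform one into the other. A finite presentation of this kind becomes an ordinary finite presentation when $0$ is added as a generator, together with the relations making it a zero.

\subsection{Identities}\label{subsec:ident}

An identity $U=V$ between non-empty words is \emph{non-trivial} if $U$ and $V$ are different words. We call it \emph{normal} if it is non-trivial, $|U|=|V|$, and each side involves exactly the two variables $x$ and $y$.

A semigroup satisfying a non-trivial identity satisfies a normal one. Indeed, first replace the $i$th variable by $xy^i$, obtaining a non-trivial identity $U=V$. Then at least one of $UxV=VxU$ and $UyV=VyU$ is normal. If $S$ satisfies a normal identity $U(x,y)=V(x,y)$, then so does $S^0$, while $S^1$ satisfies the non-trivial identity $U(xy,yx)=V(xy,yx)$.

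For each $n$, the semigroup of all $n\times n$ tropical matrices satisfies a non-trivial identity \cite{IM}. So a semigroup satisfying no non-trivial identity has no faithful tropical representation.

\subsection{Machines}

A \emph{machine} over a finite alphabet $A$ has $k\geq1$ registers, a \emph{threshold} $t\geq1$, a finite set $Q$ of states, and one instruction for each pair $(q,\bm)\in Q\times\{0,\dots,t\}^k$. An instruction is one of the following:
\begin{itemize}
\item $\mathrm{move}(w,q',\bm')$, where $w\in A^*$, $q'\in Q$ and $\bm'\in\N_0^k$;
\item $\mathrm{stop}(a)$, where $a\in A$, which is allowed only if $\bm=\mathbf0$;
\item $\mathrm{fail}$.
\end{itemize}
A \emph{configuration} is a pair $(q,\bn)\in Q\times\N_0^k$. In this configuration the machine carries out the instruction for $(q,\bm)$, where $m_i=\min(n_i,t)$. A move prints $w$ and leads to $(q',\bn-\bm+\bm')$. A stop prints $a$ and ends the computation. A failure also ends the computation.

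Thus in one step a machine can compare its registers with constants, change them by bounded amounts, and print. We describe machines informally in these terms, taking the threshold to be as large as necessary.

A machine is \emph{total} if the computation from \emph{every} configuration ends. In this case the \emph{output} $\out(q,\bn)$ is the whole word printed if the computation stops, and is $0$ if it fails. A total machine is \emph{bounded} if $|\out(q,\bn)|\leq|\bn|+1$ for every configuration with non-zero output.

\section{The semigroup of a machine}\label{sec:machine}

\subsection{The presentation}

Fix a total machine over $A$, a set $E\subseteq Q\times(Q\cup\{0\})$, and a finite set $R$ of proper relations over $A$. Put $\out(0,\bn)=0$. Let $N$ be the semigroup with zero generated by $A$ subject to $R$ and the infinite family of relations
\begin{equation}\label{eq:N}
 \out(p,\bn)=\out(p',\bn)\qquad\text{for }(p,p')\in E\text{ and }\bn\in\N_0^k.
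\end{equation}
We shall embed $N$ in a finitely presented semigroup.

Consider the directed graph whose vertices are the subsets of $[k]$, with the following edges:
\begin{itemize}
\item a loop $a$ at $\emptyset$ for each $a\in A$;
\item an edge $q$ from $\emptyset$ to $[k]$ for each $q\in Q$;
\item for each vertex $I$ and each $i\in I$, a loop $c_i^I$ at $I$ and an edge $z_i^I$ from $I$ to $I\setminus\{i\}$.
\end{itemize}
One should think of $c_i$ as a unit in register $i$, and of $z_i$ as the end of that register. Along a path the superscripts are determined by the initial vertex, so we omit them. Write $c^{\bn}=c_1^{n_1}\cdots c_k^{n_k}$, and for $J\subseteq[k]$ let $z_J$ be the product of the $z_i$ with $i\in J$, in increasing order.

Let $T$ be the semigroup with zero generated by the edges, subject to the following finitely many relations:
\begin{enumerate}
\item[(T1)] $gh=0$ for all edges $g,h$ such that $gh$ is not a path.
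\item[(T2)] $c_ic_j=c_jc_i$, $c_iz_j=z_jc_i$ and $z_iz_j=z_jz_i$, read as paths starting at $I$, for each vertex $I$ and all distinct $i,j\in I$.
\item[(T3)] For each pair $(q,\bm)\in Q\times\{0,\dots,t\}^k$, with $J=\{i:m_i<t\}$,
\[
 qc^{\bm}z_J=
 \begin{cases}
 wq'c^{\bm'}z_J&\text{if the instruction is }\mathrm{move}(w,q',\bm'),\\
 a&\text{if it is }\mathrm{stop}(a),\\
 0&\text{if it is }\mathrm{fail}.
 \end{cases}
\]
\item[(T4)] $p=p'$ for each $(p,p')\in E$.
\item[(T5)] The relations in $R$.
\end{enumerate}
The two sides of each proper relation are paths with the same initial vertex and the same terminal vertex. For a stop instruction this holds because $\bm=\mathbf0$, so that $J=[k]$.

\subsection{Closed paths and growth}

By a \emph{circuit} we mean a non-empty closed path at $\emptyset$. A \emph{block} is a circuit which begins with a state and does not revisit $\emptyset$ before its end. Every circuit factorizes uniquely into blocks and letters from $A$. A block consists of a state $q$ followed by a shuffle of words $c_1^{n_1}z_1,\dots,c_k^{n_k}z_k$, and we call $(q,\bn)$ its configuration.

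\begin{proposition}\label{prop:embed}
The identity map on $A$ induces an embedding of $N$ in $T$. Its image consists of $0$ and the elements represented by circuits. Each block is equal in $T$ to the output of its configuration.
\end{proposition}

\begin{proof}
By (T2), blocks with the same configuration are equal in $T$. Consider a configuration $(q,\bn)$, and put $m_i=\min(n_i,t)$ and $J=\{i:m_i<t\}$. The vector $\br=\bn-\bm$ vanishes on $J$, so
\[
 qc^{\bm}z_J\,c^{\br}z_{[k]\setminus J}
\]
is a block with this configuration. Applying (T3) to it carries out one step of the machine. Since the machine is total, induction on the length of the computation shows that the block equals $\out(q,\bn)$ in $T$. By (T4) and (T5), all the defining relations of $N$ therefore hold in $T$. We obtain a homomorphism $N\to T$ with the stated image.

To prove injectivity, associate to each circuit $u$ the element $\nu(u)\in N$ obtained by replacing every block by the output of its configuration. A proper relation transforms a circuit into a circuit. We claim that it does not change $\nu$.

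For (T2), both letters lie in one block, whose configuration is unchanged. For (T3), a block beginning with $qc^{\bm}z_J$ has configuration $(q,\bm+\br)$, where $\br$ vanishes on $J$. The instruction carried out in this configuration is the one for $(q,\bm)$. If it is a move, the relation replaces the block by $w$ followed by a block with configuration $(q',\bm'+\br)$, and
\[
 \out(q,\bm+\br)=w\,\out(q',\bm'+\br).
\]
If it is a stop, the relation replaces the block by its output. For (T4) and (T5) the claim follows from the definition of $N$.

Next, if a circuit $u$ contains the left side of a zero relation then $\nu(u)=0$. Indeed, the relation cannot be of type (T1), and in the other cases one block of $u$ either has a failing configuration or has a state $p$ with $(p,0)\in E$.

It follows that a circuit representing $0$ in $T$ has $\nu(u)=0$, and that circuits which are equal in $T$ have the same image under $\nu$. For $u\in A^+$, the element $\nu(u)$ is the one represented by $u$ in $N$. Hence $N\to T$ is injective.
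\end{proof}

\begin{proposition}\label{prop:growth}
If the machine is bounded, then $\gamma_T(n)=O\bigl(n^{2k}\gamma_N(n)\bigr)$.
\end{proposition}

\begin{proof}
By (T1) it suffices to count the elements represented by paths of length at most $n$. By (T2), the value of a path using only edges $c_i$ and $z_i$ is determined by its endpoints and the number of occurrences of each $c_i$. Such paths represent $O(n^k)$ elements, and they include all paths avoiding $\emptyset$.

Any other path has the form $\lambda u\rho$, where $\lambda$ ends at the first visit to $\emptyset$, $\rho$ begins at the last visit, and any factor may be empty. There are $O(n^k)$ possible values for each of $\lambda$ and $\rho$. A block with configuration $(q,\bn)$ has length $|\bn|+k+1$, so its output is either $0$ or shorter than the block. By Proposition~\ref{prop:embed}, the factor $u$ is therefore empty, equal to $0$, or equal to a word over $A$ of length at most $n$.
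\end{proof}

\section{Recursively presented monoids}\label{sec:embed}

\subsection{Constructing a machine}

We need a machine which lists the relations of a given monoid. It must also be total and bounded on configurations which never occur in the intended computations.

\begin{lemma}\label{lem:enumerate}
Let $e\in A$, and let $P$ be a non-empty recursively enumerable set of pairs $(u,v)\in A^+\times A^+$ with $|u|=|v|$. There is a bounded machine with three registers, and with states $p$ and $p'$, such that the pairs $\bigl(\out(p,\bn),\out(p',\bn)\bigr)$ other than $(0,0)$, for $\bn\in\N_0^3$, are exactly the pairs $(ue,ve)$ with $(u,v)\in P$.
\end{lemma}

\begin{proof}
A non-empty recursively enumerable set is the range of a primitive recursive function \cite{Kleene}. So we may write $P=\{(u_j,v_j):j\in\N_0\}$, where the lengths and letters of $u_j$ and $v_j$ are given by primitive recursive functions.

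Every primitive recursive function is computed by a \emph{loop program} \cite{MR}. Such a program is built from assignments $r:=0$, $r:=r+1$ and $r:=r'$ by concatenation and by the construction `repeat $r$ times', in which the number of repetitions is fixed on entry. Allow also statements which print a letter. There are then two loop programs which, whatever the initial values of their other variables, print $u_j$ and $v_j$ respectively, where $j$ is the initial value of the first variable.

Translate these programs into elementary instructions which increment a variable, test a variable and decrement it if it is positive, or print a letter. An assignment becomes a sequence of increments and simple loops, each loop running one variable down to zero while possibly increasing others. Auxiliary variables are cleared before use. To repeat a body $r$ times, copy $r$ into a new variable $h$ not used in the body, and then decrement $h$ and execute the body for as long as $h>0$.

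The translated program reaches its end when started at \emph{any} of its instructions, with \emph{any} values of the variables. This follows by induction on its structure. In the case of a repetition, the current execution of the body ends by induction, and the number of further executions is the value of $h$.

Next we apply Minsky's reduction to two registers $X$ and $Y$ \cite{Minsky}. The $i$th variable is stored as the exponent of the $i$th prime in $X$. Each elementary instruction becomes a subroutine which first empties $Y$ and replaces $X$ by $1$ if $X=0$. It then prints a letter, or multiplies $X$ by a prime $\pi$, or tests whether $\pi$ divides $X$ and divides if so. To multiply, transfer $X$ to $Y$ and return $\pi$ units for each unit of $Y$. To divide, exchange $\pi$ units of $X$ for one of $Y$ until $X<\pi$. Then return one unit for each unit of $Y$ if the remainder is zero, and $\pi$ units otherwise.

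Every loop in a subroutine runs down one of the two registers. Hence from any configuration the machine reaches the start of a subroutine or the end of the program. From the start of a subroutine it correctly simulates the translated program on some values of the variables, so in every case it reaches the end.

Finally, add a third register which is never increased. Whenever a letter is to be printed, decrease this register by one, or fail if it is empty. At the end of either program, enter a state which decreases a non-empty register for as long as there is one, and then executes $\mathrm{stop}(e)$. The machine is total, and every non-zero output has length at most $n_3+1$, so it is bounded.

Let $p$ and $p'$ be the initial states of the two programs. Given $\bn$, let $j$ be the exponent of $2$ in $\max(n_1,1)$. The two outputs are $u_je$ and $v_je$ if $n_3\geq|u_j|=|v_j|$, and both are $0$ otherwise.
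\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated, recursively presented monoid with identity element $e$. Then $M$ embeds in a finitely presented semigroup $T$ such that:
\begin{enumerate}
\item $eTe=M^0$;
\item $\gamma_M(n)\leq\gamma_T(n)=O\bigl(n^6\gamma_M(n)\bigr)$; and
\item if $M$ satisfies a non-trivial identity, then so does $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ consist of the given generators of $M$ together with $e$. Let $P$ be the set of all pairs of non-empty words of equal length which are equal in $M$. Take the machine from Lemma~\ref{lem:enumerate}, let $E=\{(p,p')\}$, and let $R$ consist of the relations $ea=a$ and $ae=a$ for $a\in A$. Form $N$ and $T$ as in Section~\ref{sec:machine}.

Apart from $0=0$, all the defining relations of $N$ hold in $M$. Conversely, using $R$, any two words which are equal in $M$ can be padded to the same length, and they are then equal in $N$ by \eqref{eq:N}. Thus $N=M^0$, and this embeds in $T$ by Proposition~\ref{prop:embed}. A word beginning and ending with $e$ is either a circuit or not a path, which gives (1). Part (2) follows from the embedding and Proposition~\ref{prop:growth} with $k=3$.

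For (3), let $U(x,y)=V(x,y)$ be a normal identity of $M$, and hence of $M^0$. We claim that $T$ satisfies
\begin{equation}\label{eq:lift}
 U(xyxy,xyyx)\,xy=V(xyxy,xyyx)\,xy.
\end{equation}
This identity is non-trivial, since $xyxy$ and $xyyx$ are distinct words of the same length.

Substitute words $X$ and $Y$ in the edges for $x$ and $y$. Both sides contain the factor $XYYX$, so both are $0$ unless $X$ and $Y$ are closed paths at the same vertex. Suppose they are. If $XY$ avoids $\emptyset$, then it consists of loops $c_i$. In this case $X$ and $Y$ commute, and \eqref{eq:lift} holds because $|U|=|V|$.

Otherwise write $XY=\lambda\rho$, where $\lambda$ ends at $\emptyset$ and either factor may be empty. Then
\[
 U(XYXY,XYYX)\,XY=\lambda\,U(\rho XY\lambda,\rho YX\lambda)\,\rho,
\]
and similarly for $V$. The words $\rho XY\lambda$ and $\rho YX\lambda$ are circuits, so they represent elements of $M^0$. The two sides are therefore equal.
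\end{proof}

\begin{corollary}\label{cor:iff}
A finitely generated semigroup embeds in a finitely presented semigroup of polynomial growth if and only if it is recursively presented and has polynomial growth. The same is true with polynomial growth replaced by subexponential growth, or by the satisfaction of a non-trivial identity.
\end{corollary}

\begin{proof}
The conditions pass to finitely generated subsemigroups. Conversely, they are preserved by adjoining an identity element, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Countable monoids and rings}

Countably many generators can be handled by the familiar device of writing the $j$th generator as $ld^jr$.

\begin{proposition}\label{prop:countable}
Let a monoid $M$ be generated as a semigroup by $b_0,b_1,\dots$, and suppose that equality of words in these generators is recursively enumerable. Let $\delta(n)$ be the number of elements which are products of at most $n$ factors from $b_0,\dots,b_n$. Then $M$ embeds in a finitely presented semigroup of growth $O\bigl(n^8\delta(n)\bigr)$.
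\end{proposition}

\begin{proof}
Take a graph with two vertices $o$ and $o'$, an edge $l$ from $o$ to $o'$, a loop $d$ at $o'$, and an edge $r$ from $o'$ to $o$. Each non-empty closed path at $o$ is uniquely a product of paths $ld^jr$. Give it a value in $M$ by sending $ld^jr$ to $b_j$. Let $L$ be the semigroup with zero generated by $l,d,r$ in which non-paths are zero and closed paths at $o$ with the same value are equal. Then $L$ is recursively presented. The proper relations preserve closed paths at $o$ and their values, and no zero relation applies to a path. Hence these closed paths form a copy of $M$ in $L$.

A path is a power of $d$, or else is a possibly empty closed path at $o$ with an optional prefix $d^ir$ and an optional suffix $ld^j$. So $\gamma_L(n)=O\bigl(n^2\delta(n)\bigr)$. Now apply Theorem~\ref{thm:main} to $L^1$.
\end{proof}

\begin{corollary}\label{cor:finite}
There is a finitely presented semigroup of growth $O(n^9)$ which contains every finite semigroup, and hence satisfies no non-trivial identity.
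\end{corollary}

\begin{proof}
Let $M$ be the monoid of maps $\N\to\N$ which move only finitely many points. It is locally finite and contains every finite semigroup. List its elements effectively, inserting so many copies of the identity map that $b_0,\dots,b_n$ always generate at most $n+1$ elements, and apply Proposition~\ref{prop:countable}. Any non-trivial identity fails in a finite Rees quotient of a free semigroup.
\end{proof}

For groups there is an explicit gap above polynomial growth \cite{ST}. The next result shows that finitely presented semigroups have no computable gap of this kind.

\begin{corollary}
Let $g:\N\to\N$ be computable, non-decreasing and unbounded. The plactic monoid of infinite rank embeds in a finitely presented semigroup whose growth is $O(n^{g(n)})$ but is not polynomial.
\end{corollary}

\begin{proof}
A tableau is determined by the number of occurrences of each letter in each row, so the plactic monoid of rank $s$ has at most $(n+1)^{s^2}$ elements of length at most $n$. List the generators, interspersed with copies of the identity, so slowly that $b_0,\dots,b_n$ involve only the first $s(n)$ letters, where $2s(n)^2+8\leq g(n)$ for large $n$. Proposition~\ref{prop:countable} gives the upper bound. Counting contents shows that the semigroup has finitely generated subsemigroups of arbitrarily large degree of growth, so its growth is not polynomial.
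\end{proof}

Part (1) of Theorem~\ref{thm:main} has a consequence outside semigroup theory. Whether the Jacobson radical of a finitely presented algebra must be nil is a question attributed to Amitsur (see \cite{Smoktunowicz}). Beidar \cite{Beidar} gave a finitely generated counterexample, and we follow his idea of placing a suitable ring in a corner.

\begin{corollary}
Let $K$ be a countable unital ring whose elements are numbered so that its operations are computable. Then $K\cong fBf$ for some finitely presented ring $B$ and idempotent $f\in B$. In particular, for every prime $p$ there is a finitely presented $\mathbb F_p$-algebra whose Jacobson radical is not nil.
\end{corollary}

\begin{proof}
List all pairs $(\alpha_j,\beta_j)$ of elements of $K$ effectively. Construct $L$ as in Proposition~\ref{prop:countable} for the multiplicative monoid of $K$, but with three edges $l_1,l_2,l_3$ in place of $l$. Give $l_1d^jr$, $l_2d^jr$ and $l_3d^jr$ the values $\alpha_j$, $\beta_j$ and $\alpha_j+\beta_j$. Write $[\alpha]$ for the element of $L$ represented by the closed paths of value $\alpha$, and put $f=[1]$. Apply Theorem~\ref{thm:main} to $L^1$, obtaining $T$ and $e$.

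Let $I$ be the ideal of $\Z[T^1]$ generated by the zero of $T$, the zero of $L$, and $l_3-l_1-l_2$. The ring $B=\Z[T^1]/I$ is finitely presented. Since $f=efe$, the corner $f\Z[T^1]f$ has a basis consisting of the two zeros and the elements $[\alpha]$. The generators of $I$ are fixed by multiplication by $e$ on either side. So $fIf$ is spanned by the two zeros and the elements $fu(l_3-l_1-l_2)vf$ with $u,v\in L^1$. Apart from multiples of the zero of $L$, these are exactly the elements
\[
 [\kappa(\alpha+\beta)\mu]-[\kappa\alpha\mu]-[\kappa\beta\mu]
 \qquad(\kappa,\alpha,\beta,\mu\in K).
\]
Hence $fBf\cong f\Z[T^1]f/fIf\cong K$.

Now let $K$ be the localization of $\mathbb F_p[x]$ at the ideal $(x)$, and replace $B$ by $B/pB$, which does not change the corner. The Jacobson radical satisfies $J(fBf)=fJ(B)f$ \cite[\S21]{Lam}. Thus $J(B)$ contains the non-nilpotent element $x$.
\end{proof}

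\section{A multihomogeneous monoid}\label{sec:multi}

The relations used so far can change the length of a word, so a derivation has unlimited space in which to compute. The Knuth relations, in contrast, only rearrange letters. We now show that an example exists even under this restriction.

\subsection{Constructing a balanced machine}

Let $A=\{a,b,d\}$, and call $a$ and $b$ \emph{marks}. We consider words of the following two forms, where the $\mu_i$ are marks and the exponents are non-negative:
\begin{align}
 &\mu_0d^i\mu_1d^j\mu_2&&\text{with }i\neq j,\label{eq:F1}\\
 &\mu_0d^m\mu_1d^m\cdots d^m\mu_r&&\text{with }r\geq1\text{ and }2^r>m.\label{eq:F2}
\end{align}
Call a machine \emph{balanced} if $|\bm|=9|w|+|\bm'|$ whenever the instruction for $(q,\bm)$ is $\mathrm{move}(w,q',\bm')$. A total balanced machine is bounded, since a non-zero output from $(q,\bn)$ has length $|\bn|/9+1$.

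\begin{lemma}\label{lem:balanced}
There are a total balanced machine with four registers and a set $Q_0$ of its states such that the set $F$ of non-zero outputs of configurations with state in $Q_0$ has the following properties:
\begin{enumerate}
\item every word in $F$ has the form \eqref{eq:F1} or \eqref{eq:F2};
\item $F$ contains every word \eqref{eq:F1}, and every word \eqref{eq:F2} in which $r$ is the least integer with $2^r\geq2m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first ignore balance, and describe finitely many programs on three registers $X,Y,Z$. Their initial states form $Q_0$. Each program begins by emptying $Z$, and fails if it reaches its final state with a non-empty register.

For each choice of $\mu_0,\mu_1,\mu_2$ there are two programs for \eqref{eq:F1}. The first prints $\mu_0$, transfers $X$ to $Z$, prints $\mu_1d$, empties $Y$ and $Z$, and stops with $\mu_2$. It prints one $d$ with each unit transferred or removed. From $X=i$ and $Y=j-i-1$ it outputs the word \eqref{eq:F1} with $i<j$. The second program treats $i>j$ in the same way, printing the extra $d$ and emptying $Y$ before $\mu_1$.

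For each mark $\mu$ there is one program for \eqref{eq:F2}. It adds $2X+2$ to $Y$, using $Z$ to preserve $X$, and then performs the following steps.
\begin{enumerate}
\item[(i)] Empty $Z$. Using $Z$, replace $Y$ by $\lfloor Y/2\rfloor$, and remember the mark $a$ or $b$ according to the remainder.
\item[(ii)] If now $Y\geq2$, print the remembered mark, print $d^X$ while using $Z$ to preserve $X$, and return to (i).
\item[(iii)] Otherwise empty $Y$, print the remembered mark, empty $X$ while printing one $d$ with each unit, and stop with $\mu$.
\end{enumerate}
Suppose that $X=m$ and $Y=c$ after the initial addition, so that $c\geq2m+2$. The output is $\mu_0d^m\cdots\mu_{r-1}d^m\mu$, where $r=\lfloor\log_2c\rfloor$ and the marks $\mu_0,\dots,\mu_{r-1}$ record the lowest $r$ binary digits of $c$. As $2^r>c/2>m$, this has the form \eqref{eq:F2}. If $r$ is least with $2^r\geq2m+2$, then every sequence of marks arises from some $c$ with $2^r\leq c<2^{r+1}<8(m+1)$.

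These programs end from every configuration. Each inner loop runs down a register, and each complete passage through (i) and (ii) halves $Y$.

At any moment of a computation, let $\ell$ be the number of letters still to be printed, excluding the final one. Each word in (2) is output by a computation, starting with $Z=0$, throughout which
\begin{equation}\label{eq:space}
 X+Y+Z\leq9\ell.
\end{equation}
For \eqref{eq:F1} we even have $X+Y+Z\leq\ell$. For \eqref{eq:F2}, we have $X+Y+Z\leq m+c<9(m+1)\leq9\ell$ until $\mu_{r-1}$ is printed, and $X+Y+Z=\ell$ afterwards.

Now add a fourth register. In each move, change it by the amount needed to make the move balanced, and fail if it would become negative. Fail also if it is non-empty when the machine is due to stop. The new machine is total and balanced, and it has no new non-zero outputs from $Q_0$. A computation satisfying \eqref{eq:space} can still be carried out, with the fourth register holding $9\ell-(X+Y+Z)$ at each moment.
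\end{proof}

For the rest of this section, let $N$ and $T$ be the semigroups associated in Section~\ref{sec:machine} to this machine, with $E=Q_0\times\{0\}$ and $R=\emptyset$. Thus $N$ is the Rees quotient of $A^+$ by the ideal generated by $F$. Give weight $9$ to each letter of $A$, weight $5$ to each state, and weight $1$ to each other edge.

\begin{lemma}\label{lem:graded}
The proper relations of $T$ preserve weight, and $\gamma_T(n)=O(n^{12})$. For every normal identity $U=V$ and every $m\geq2^{|U|}$, the words $U(ad^m,bd^m)$ and $V(ad^m,bd^m)$ represent distinct non-zero elements of $T$.
\end{lemma}

\begin{proof}
Relations (T2) clearly preserve weight. The relations for moves do so because the machine is balanced, and those for stops because $5+4=9$.

By Lemma~\ref{lem:balanced}(2), a non-zero word of $N$ with at least two marks has the form $d^i\mu_0d^m\cdots d^m\mu_rd^j$ with $2^r<2m+2$. For given $m$ there are $O(m+1)$ possible sequences of marks. Hence $\gamma_N(n)=O(n^4)$, and Proposition~\ref{prop:growth} gives $\gamma_T(n)=O(n^{12})$.

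The two words in the statement are distinct and have no factor of the form \eqref{eq:F1} or \eqref{eq:F2}. They are therefore distinct and non-zero in $N$, and so in $T$ by Proposition~\ref{prop:embed}.
\end{proof}

\subsection{Passing to two generators}

We encode the edges by words over $\{1,2\}$, in the manner used in \cite{CGM} to pass from homogeneous to multihomogeneous presentations. We then impose further relations to keep the growth polynomial.

Let $s$ be the total weight of all the edges. The \emph{tiles} are the $s$ words
\[
 22\,1^i\,2\,1^{s+1-i}\qquad(i\in[s]).
\]
They all have length $s+4$ and the same content. To each edge $g$ assign a product $\phi(g)$ of as many tiles as its weight, using each tile exactly once overall. Extend $\phi$ multiplicatively to all words in the edges, and call the images \emph{code words}.

In a product of tiles, the factor $22$ occurs only at the start of a tile. Each tile determines an edge $g$ and a position in $\phi(g)$. Consequently $\phi$ is injective, and for non-empty $u$,
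\begin{equation}\label{eq:aligned}
 \text{each occurrence of $\phi(u)$ in $\phi(w)$ comes from one of $u$ in $w$.}
\end{equation}

Call a word over $\{1,2\}$ \emph{bad} if it has length at most $2(s+4)$ and is not a factor of a code word, or if it is $\phi(u)$ for a zero relation $u=0$ of $T$. There are finitely many bad words, and they include $222$ and $1^{s+1}$. Let $H$ be the monoid generated by $1$ and $2$ subject to the relations
\begin{align*}
 &\phi(u)=\phi(v)&&\text{for each proper relation $u=v$ of $T$},\\
 &\zeta1=1\zeta,\quad\zeta2=2\zeta,\quad\zeta12=\zeta21&&\text{for each bad word $\zeta$}.
\end{align*}
A bad factor can be moved anywhere in a word and then used to exchange adjacent letters. Hence
\begin{equation}\label{eq:bad}
 \text{words with the same content and a common bad factor are equal in $H$.}
\end{equation}

\begin{theorem}\label{thm:H}
The monoid $H$ has a finite multihomogeneous presentation on two generators and has growth $O(n^{12})$. It satisfies no non-trivial identity, and has no faithful tropical representation.
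\end{theorem}

\begin{proof}
The presentation is multihomogeneous, because the proper relations of $T$ preserve weight and all tiles have the same content.

By \eqref{eq:bad}, the words of length at most $n$ with a bad factor represent $O(n^2)$ elements. Consider a word with no bad factor. Every factor of length $s+5$ contains $22$, and every factor of length $2(s+4)$ beginning with $22$ is a pair of tiles which are adjacent in some code word. So, apart from ends of bounded length, the word is a product of tiles in which every adjacent pair occurs in a code word. Discarding at most $s$ further tiles at each end, we can write it as $\alpha\phi(w)\beta$, where $\alpha$ and $\beta$ have bounded length and $w$ may be empty.

If $w=0$ in $T$, then $\phi(w)$ is equal in $H$ to a word with a bad factor. Otherwise the value of $\phi(w)$ in $H$ depends only on the value of $w$ in $T^1$. Therefore $\gamma_H(n)=O\bigl(n^2+\gamma_T(n)\bigr)=O(n^{12})$.

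Now suppose that $w$ represents a non-zero element of $T$. By \eqref{eq:aligned}, the word $\phi(w)$ has no bad factor, and any relation of $H$ applied to it produces a word $\phi(w')$ with $w'=w$ in $T$. By induction, every word equal to $\phi(w)$ in $H$ has this form. Lemma~\ref{lem:graded} now shows that each normal identity fails in $H$ under the substitution $x\mapsto\phi(ad^m)$, $y\mapsto\phi(bd^m)$ for large $m$. The remaining assertions follow from Subsection~\ref{subsec:ident}.
\end{proof}

\section{A plactic-like monoid}\label{sec:plactic}

\subsection{Constructing the monoid}

The \emph{standardization} $\std(u)$ of a word $u\in\N^*$ is the permutation obtained by numbering its letters $1,\dots,|u|$ in increasing order, with equal letters numbered from left to right. We call a congruence $\equiv$ on $\N^*$, and its quotient, \emph{plactic-like} if:
\begin{enumerate}
\item[(P1)] $u\equiv v$ if and only if $u$ and $v$ have the same content and $\std(u)\equiv\std(v)$;
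\item[(P2)] if $u\equiv v$, then the words obtained by deleting all letters outside a given interval of $\N$ are again equivalent.
\end{enumerate}
These are the conditions of Hivert and Nzeutchap under which a congruence gives rise to a Hopf subalgebra of the free quasi-symmetric functions. They hold for the plactic, hypoplactic, sylvester and Baxter congruences; see \cite{Giraudo}.

Let $u\in\N^*$ and $0\leq i\leq j\leq l\leq|u|$. Define $u[i,j,l]\in\{1,2\}^*$ by taking $\std(u)$, replacing the values in $(i,j]$ by $1$ and those in $(j,l]$ by $2$, and deleting the rest. Call $(i,j,l)$ \emph{admissible} for $u$ if the values in $(i,j]$ occur in increasing order in $\std(u)$, and so do those in $(j,l]$. Define $u\equiv_{\mach}v$ to mean that:
\begin{itemize}
\item $u$ and $v$ have the same content and the same admissible triples; and
\item $u[i,j,l]=v[i,j,l]$ in $H$ for every admissible triple.
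\end{itemize}

\begin{lemma}
The relation $\equiv_{\mach}$ is a plactic-like congruence.
\end{lemma}

\begin{proof}
It is clearly an equivalence relation satisfying (P1). The letters of $u$ in a given interval correspond to an interval of values of $\std(u)$ which depends only on the content of $u$. The triples for the restricted word are translates of the triples for $u$ within this interval, with the same admissibility and the same associated words. This gives (P2).

Consider a product $uv$. Which values of $\std(uv)$ lie in the factor $u$ depends only on the contents of $u$ and $v$. For $0\leq i\leq|uv|$, let $i'$ be the number of these values which are at most $i$, and put $i''=i-i'$. Then
\[
 (uv)[i,j,l]=u[i',j',l']\;v[i'',j'',l''].
\]
The triple on the left is admissible exactly when both triples on the right are admissible and, in each of $(i,j]$ and $(j,l]$, every value lying in $u$ is smaller than every value lying in $v$. The last condition depends only on the contents. So the class of $uv$ depends only on the classes of $u$ and $v$.
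\end{proof}

Let $\mach=\N^*/{\equiv_{\mach}}$, and let $\mach_r=[r]^*/{\equiv_{\mach}}$ be its submonoid of rank $r$.

\subsection{Growth and identities}

The \emph{$(i,j)$-truncation} of a word over $\{1,2\}$ is obtained by deleting its first $i$ letters $1$ and its last $j$ letters $2$. Write $w\sim w'$ if $w$ and $w'$ have the same content and their $(i,j)$-truncations are equal in $H$ for all $0\leq i\leq|w|_1$ and $0\leq j\leq|w|_2$.

\begin{lemma}\label{lem:truncate}
The number of $\sim$-classes of words of length at most $n$ is bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
Suppose that $|\alpha|_2=3$, $|\beta|_1=s+1$, and $w=w'$ in $H$. We claim that $\alpha w\beta\sim\alpha w'\beta$. Note that $w$ and $w'$ have the same content, and compare the two $(i,j)$-truncations.

If $i\leq|\alpha|_1$ and $j\leq|\beta|_2$, then $w$ and $w'$ are untouched, so the truncations are equal in $H$. If $i\geq|\alpha w|_1$ or $j\geq|w\beta|_2$, then what remains of $w$ and of $w'$ is the same power of a single letter, so the truncations are identical. In the remaining case, all the letters $2$ of $\alpha$ and all the letters $1$ of $\beta$ survive, and either $i>|\alpha|_1$ or $j>|\beta|_2$. Both truncations then begin with $222$, or both end with $1^{s+1}$, and they are equal by \eqref{eq:bad}. This proves the claim.

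Given a word, record its length and the positions of its first three letters $2$ and its last $s+1$ letters $1$, or of as many as exist. These data determine the whole word unless it has the form $\alpha w\beta$, where $\alpha$ ends with the third letter $2$ and $\beta$ begins with the $(s+1)$th letter $1$ from the end. In that case they determine $\alpha$ and $\beta$. By the claim, there are $O\bigl(n^{s+5}\gamma_H(n)\bigr)$ classes.
\end{proof}

\begin{theorem}\label{thm:mach}
For every finite $r\geq2$, the plactic-like monoid $\mach_r$ has polynomial growth, satisfies no non-trivial identity, and has no faithful tropical representation.
\end{theorem}

\begin{proof}
Let $u\in[r]^*$. Call $j$ a \emph{recoil} if $j+1$ occurs to the left of $j$ in $\std(u)$. Equal letters are numbered from left to right, so there are at most $r-1$ recoils. A triple $(i,j,l)$ is admissible exactly when no recoil lies strictly between $i$ and $j$ or strictly between $j$ and $l$.

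If the triple is admissible and $j$ is not a recoil, then $u[i,j,l]=1^{j-i}2^{l-j}$. If $j$ is a recoil, let $i_0$ and $l_0$ be the neighbouring recoils, using $0$ or $|u|$ where there is none. The words associated to the admissible triples with middle entry $j$ are then the truncations of $u[i_0,j,l_0]$. So the class of $u$ is determined by its content, its recoils, and the $\sim$-classes of at most $r-1$ words of length at most $|u|$. By Lemma~\ref{lem:truncate}, the growth is polynomial.

For $u\in\{1,2\}^*$, the triple $(0,|u|_1,|u|)$ is admissible and its associated word is $u$ itself. Hence $H$ is a quotient of the submonoid $\mach_2$ of $\mach_r$, and the other assertions follow from Theorem~\ref{thm:H} and Subsection~\ref{subsec:ident}.
\end{proof}

\subsection{Representations over other semirings}

The final remark of \cite{CJKM} asks whether the left patience sorting monoids have faithful finite-dimensional representations over semirings other than the tropical one. The same can now be asked of $H$ and $\mach_r$. If the semiring may be chosen to suit the monoid, the answer is positive in all these cases.

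\begin{proposition}
Every monoid with a homogeneous presentation has a faithful representation by $2\times2$ upper triangular matrices over some commutative unital semiring with zero.
\end{proposition}

\begin{proof}
Let $A$ be the generating set. In the polynomial semiring $\N_0[\tau,x_a:a\in A]$, put $f(a_1\cdots a_n)=\sum_{i=1}^n\tau^{i-1}x_{a_i}$. Let $S$ be the quotient by the congruence generated by the pairs $(f(u),f(v))$, where $u=v$ runs over the defining relations, which we may take to have non-empty sides. Then
\[
 w\longmapsto\begin{bmatrix}\tau^{|w|}&f(w)\\0&1\end{bmatrix}
\]
induces a representation of the monoid over $S$.

As an equivalence relation, the congruence is generated by the pairs $\bigl(g+hf(u),\,g+hf(v)\bigr)$, where $g$ is a polynomial, $h$ is a monomial with coefficient $1$, and $u=v$ is a defining relation read in either direction. Suppose that $f(w)=g+hf(u)$. Since all coefficients are non-negative, $h=\tau^i$ for some $i$, and $u$ occurs in $w$ starting at position $i+1$. As $|u|=|v|$, we have $g+hf(v)=f(w')$, where $w'$ is obtained by replacing this occurrence by $v$. Hence the class of $f(w)$ consists only of polynomials $f(w')$ with $w'$ equal to $w$ in the monoid. Since $f$ is injective on words, the representation is faithful.
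\end{proof}

\begin{remark}
We have not shown that the monoids $\mach_r$ are finitely presented, or that $H$ has a finite complete rewriting system. Our results therefore leave open whether polynomial growth forces an identity in a monoid with a finite complete rewriting system, or in a plactic-like family defined in all ranks by finitely many patterns such as the Knuth relations. We have made no attempt to find the least possible exponent in Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beidar} K. I. Beidar, \emph{On radicals of finitely generated algebras}, Uspekhi Mat. Nauk 36 (1981).

\bibitem{BI} A. Ya. Belov and I. A. Ivanov, \emph{Construction of semigroups with some exotic properties}, Comm. Algebra 31 (2003).

\bibitem{Birget} J.-C. Birget, \emph{Time-complexity of the word problem for semigroups and the Higman embedding theorem}, Internat. J. Algebra Comput. 8 (1998).

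\bibitem{CGM} A. J. Cain, R. D. Gray and A. Malheiro, \emph{On finite complete rewriting systems, finite derivation type, and automaticity for homogeneous monoids}, Inform. and Comput. 255 (2017).

\bibitem{CJKM} A. J. Cain, M. Johnson, M. Kambites and A. Malheiro, \emph{Representations and identities of plactic-like monoids}, arXiv:2107.04492.

\bibitem{CM} A. J. Cain and A. Malheiro, \emph{Identities in plactic, hypoplactic, sylvester, Baxter, and related monoids}, Electron. J. Combin. 25 (2018), P3.30.

\bibitem{CMS} A. J. Cain, A. Malheiro and F. M. Silva, \emph{The monoids of the patience sorting algorithm}, arXiv:1706.06884.

\bibitem{dAP} F. d'Alessandro and E. Pasku, \emph{A combinatorial property for semigroups of matrices}, Semigroup Forum 67 (2003).

\bibitem{Giraudo} S. Giraudo, \emph{Algebraic and combinatorial structures on pairs of twin binary trees}, J. Algebra 360 (2012).

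\bibitem{Grigorchuk} R. I. Grigorchuk, \emph{Cancellative semigroups of power growth}, Mat. Zametki 43 (1988).

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961).

\bibitem{IM} Z. Izhakian and G. Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, arXiv:1806.11028.

\bibitem{IMchinese} Z. Izhakian and G. Merlet, \emph{Tropical linear representations of the Chinese monoid}, arXiv:2001.05888.

\bibitem{JK} M. Johnson and M. Kambites, \emph{Tropical representations and identities of plactic monoids}, arXiv:1906.03991.

\bibitem{KMS} O. Kharlampovich, A. Myasnikov and M. Sapir, \emph{Algorithmically complex residually finite groups}, Bull. Math. Sci. 7 (2017).

\bibitem{Kleene} S. C. Kleene, \emph{Introduction to Metamathematics}, North-Holland, 1952.

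\bibitem{Lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, second edition, Springer, 2001.

\bibitem{Malcev} A. I. Mal'cev, \emph{Nilpotent semigroups}, Uchen. Zap. Ivanov. Gos. Ped. Inst. 4 (1953).

\bibitem{MR} A. R. Meyer and D. M. Ritchie, \emph{The complexity of loop programs}, Proc. 22nd ACM National Conference, 1967.

\bibitem{Minsky} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Murskii} V. L. Murskii, \emph{Isomorphic imbeddability of semigroups with countable sets of defining relations in finitely defined semigroups}, Mat. Zametki 1 (1967).

\bibitem{Sapir} M. Sapir, \emph{Minsky machines and algorithmic problems}, in Fields of Logic and Computation II, Springer, 2015.

\bibitem{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. 20 (2010).

\bibitem{Shneerson} L. M. Shneerson, \emph{Identities in finitely generated semigroups of polynomial growth}, J. Algebra 154 (1993).

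\bibitem{SE} L. M. Shneerson and D. Easdown, \emph{Growth and existence of identities in a class of finitely presented inverse semigroups with zero}, Internat. J. Algebra Comput. 6 (1996).

\bibitem{Smoktunowicz} A. Smoktunowicz, \emph{Some results in noncommutative ring theory}, Proc. International Congress of Mathematicians, Madrid, 2006.

\end{thebibliography}

\end{document}
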